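\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}

\title[The gap of horoconvex domains]{Optimal Dimension Dependence of the Fundamental Gap of Horoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma_N(D)$ be the infimum of the fundamental gap over horoconvex domains of diameter $D$ in $\HH^N$. We determine $\gamma_N(D)$ up to absolute constants for $D\le\max\{1,2\log N-C\}$, and in the limit $D\to\infty$. In particular, $8/N\le\lim D^3\gamma_N(D)\le 32\pi^2/(N-1)$ for $N\geq6$. The earlier lower bounds of order $D^{-3}$ had ineffective constants. The proofs combine new concavity estimates for the ground state with a weighted Poincar\'e inequality.
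\end{abstract}

\maketitle

\section{Introduction}

This paper studies how the fundamental gap of a horoconvex domain depends on the diameter and the dimension together. For a bounded domain $\Omega\subset\HH^N$ with Dirichlet eigenvalues $\lambda_1<\lambda_2\le\cdots$, the gap is $\Gamma(\Omega)=\lambda_2-\lambda_1$. The domain is \emph{horoconvex} if its closure is an intersection of closed horoballs. We write
\[
\gamma_N(D)=\inf\{\Gamma(\Omega):\Omega\subset\HH^N\text{ is horoconvex of diameter }D\}.
\]

Convex Euclidean domains satisfy $\Gamma\ge3\pi^2/D^2$ \cite{AC}, whereas convex hyperbolic domains of any diameter can have arbitrarily small gap \cite{B+}. Nguyen, Stancu and Wei \cite{NSW} showed that $\gamma_N(D)\le C_ND^{-3}$ for large $D$, and conjectured that $\gamma_N(D)>0$. Khan and Tuerkoen \cite{KT} proved this conjecture, with a bound that decays doubly exponentially in $D$. For small domains there are bounds of order $D^{-2}$ \cite{KST,KT,WX}.

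Recently, Dai, Ennis, Nguyen and Wei \cite{DENW1} and Park \cite{P} proved that $\gamma_N(D)\ge c_ND^{-3}$ for $D\ge D_N$. Park also expressed $\lim D^3\gamma_N(D)$ through a variational problem on the sphere. In general dimension, both papers obtain $c_N>0$ by compactness, which gives no information on its size. Our main result finds the correct size, both in this limit and for diameters up to $2\log N-C$.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following hold for $N\ge2$.
\begin{enumerate}
\item[(i)] If $D\le1$, then
\[
c\Big(\frac1{D^2}+\frac N{D^{3/2}}\Big)\le\gamma_N(D)\le C\Big(\frac1{D^2}+\frac N{D^{3/2}}\Big).
\]
\item[(ii)] If $1\le D\le2\log N-C$, then
\[
\tfrac14(N-1)e^{-D}\le\gamma_N(D)\le CNe^{-D}.
\]
\item[(iii)] If $N\ge6$, then
\[
\frac8N\le\lim_{D\to\infty}D^3\gamma_N(D)\le\frac{32\pi^2}{N-1}.
\]
\end{enumerate}
\end{thm}

The existence and positivity of the limit in (iii), and the upper bound there, are in \cite{P}. So the limit is comparable to $1/N$ for all $N\ge2$. In (ii) and (iii), geodesic balls are optimal up to an absolute factor. The theorem does not cover every pair $(N,D)$, since the range $2\log N-C<D<D_N$ is left open (see Question \ref{quest}).

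The main step is a lower bound on the Hessian of $v=-\log u$, where $u$ is the ground state. In the range of (ii) it reads
\begin{equation}\label{conc}
\nabla^2v\ \ge\ |\nabla v|\,g-(1-K)\frac{dv\otimes dv}{|\nabla v|}-\frac{2K}{N-2}\,dv\otimes dv,
\end{equation}
for a constant $K$ close to $\frac12$. In particular, the superlevel sets of $u$ are horoconvex. This was known for small domains, by Wei and Xiao \cite{WX}, and in the plane, by Dai, Ennis, Nguyen and Wei \cite{DENW2}. In higher dimensions, Zhang and Zhou \cite{ZZ} proved that $v$ is convex and that the two smallest principal curvatures of its level sets have product greater than one. We use their result below. For (iii), we prove \eqref{conc} with $K=\frac12$ for the function on $\HH^N$ which extends the ground state of Park's limiting operator.

We obtain these estimates by a tensor maximum principle and a deformation of the domain, following \cite{SWYY,WX,ZZ}. We pass to the gap by a Bochner formula in a conformal metric. Conformal changes were introduced into this problem in \cite{KST,KT}, and the resulting weighted Poincar\'e inequality resembles those of Bobkov and Ledoux \cite{BL} for convex measures.

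\subsection{Overview of the Paper}
Section \ref{s2} collects background. Section \ref{s3} proves the concavity estimates, and Section \ref{s4} proves the weighted Poincar\'e inequality. The lower bounds in Theorem \ref{main} are derived in Section \ref{s5}, and the upper bounds in Appendix \ref{app}.

\section{Background and Preliminaries}\label{s2}

Throughout, $n=N-1$ and $\alpha=n/2$, and $r$ is the distance from a point $o$. The letters $c,C$ denote absolute constants.

\subsection{Horoconvex domains}
Write $\lambda=\lambda_1(\Omega)=\alpha^2+k^2$. If $\Omega\subset B_R(o)$, then $\Delta r\ge n\coth R$ on $\Omega$. Hence $\lambda\ge\alpha^2\coth^2R$, that is,
\begin{equation}\label{klow}
k\ge\alpha/\sinh R.
\end{equation}
By Borisenko and Miquel \cite{BM}, the circumradius $R$ and inradius $r_0$ of a horoconvex domain satisfy
\[
R-r_0\le\log\frac{(1+\sqrt b)^2}{1+b}\le\log2,\qquad b=\tanh\frac{r_0}2.
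\]
So $R\le D/2+\log2$. Moreover, if $D\ge D_0$, then $r_0$ is bounded below, and comparison with the inscribed ball gives $k\le K_1\alpha$, where $K_1$ depends only on $D_0$.

We call a bounded domain \emph{regular} if it equals $\{F<1\}$ for a smooth function $F$ with $\nabla^2F\ge Fg$ and $|\nabla F|<F$. Its boundary is then smooth, with principal curvatures greater than one. These functions form a convex cone which contains $\cosh r$. So if $\Omega$ is regular and $B\supset\Omega$ is a ball, convex combinations of the defining functions deform $B$ to $\Omega$ through regular domains lying between the two.

A horoball has the form $\{F_i<1\}$, where $\nabla^2F_i=F_ig$ and $|\nabla F_i|=F_i$. Using the functions $(\sum_i F_i^j)^{1/j}+\epsilon\cosh r$, with finite sums, we can approximate any bounded horoconvex domain by regular ones in Hausdorff distance. Eigenvalues of convex domains are continuous under this convergence, so it suffices to prove lower bounds for regular domains.

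\subsection{The logarithm of a positive eigenfunction}
Let $u>0$ solve $\Delta u=-\lambda u$, and set
\[
v=-\log u,\qquad p=\nabla v,\qquad \rho=|p|,\qquad W=\nabla^2v,\qquad L=\Delta-2\nabla_p,\qquad d\mu=u^2\,d\mathrm{vol}.
\]
Where $\rho>0$, let $\nu=p/\rho$ and $P=g-\nu\otimes\nu$. We also write
\[
a=\rho/\alpha,\qquad\delta=\rho-\alpha,\qquad m=\delta^2+k^2=\rho^2-n\rho+\lambda.
\]
Differentiating $\Delta v=\rho^2+\lambda$ and commuting derivatives gives
\begin{gather}
Lp=-np,\qquad LW=2W^2+2p\otimes p+2\lambda g-2NW,\label{LW}\\
\dv W=2Wp-np,\qquad(\nabla_XW)Y-(\nabla_YW)X=\langle p,X\rangle Y-\langle p,Y\rangle X.\label{cod}
\end{gather}
If $u$ is the ground state of $\Omega$, then $\Gamma(\Omega)$ is the spectral gap of $-L$ on $L^2(\mu)$ \cite{SWYY}.

\begin{thm}[Zhang--Zhou \cite{ZZ}]\label{zz}
Let $u$ be the ground state of a smooth bounded domain whose principal curvatures exceed one. Then $W>0$. If $N\ge4$ and $\rho>0$, then $\rho^2\det(W^{-1}|_\Pi)<1$ for every $2$-plane $\Pi\perp p$.
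\end{thm}

The second assertion is the inequality $\phi<1$ through which \cite[Theorem 1.3]{ZZ} is proved. We need two consequences.

First, let $\kappa_1\le\kappa_2\le\cdots$ be the principal curvatures of the level set of $v$. The inverse of $\rho\,W^{-1}|_{\nu^\perp}$ is a Schur complement of $W/\rho$. Its eigenvalues therefore satisfy $\hat\kappa_j\le\kappa_j$, and $\hat\kappa_1\hat\kappa_2>1$ by the theorem. Thus, for every vector $e$,
\begin{equation}\label{zz2}
W(e,e)\ge\rho\hat\kappa_1|Pe|^2\ge\rho|Pe|^2/\kappa_2.
\end{equation}
Second, $\mathrm{Ric}+2W\ge-n$. The one-dimensional comparison of Bakry and Qian \cite{BQ}, applied on the convex sublevel sets of $v$, then yields
\begin{equation}\label{bq}
\Gamma(\Omega)\ge\pi^2D^{-2}e^{-nD^2/8}.
\end{equation}

\section{Concavity Estimates via the Maximum Principle}\label{s3}

Let $\psi$ be a smooth function of $\rho$ such that $\psi\le\rho$ and $\psi<m$, and such that $\psi\ge\rho/4$ for small $\rho$. Define
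\[
S=W-\rho P-\psi\,\nu\otimes\nu=W-\rho g+B\,p\otimes p,\qquad B=\frac{\rho-\psi}{\rho^2},
\]
with $S=W$ at critical points. We will show that $S>0$ for three choices of $\psi$. Put
\begin{gather*}
T=\tr S=m-\psi,\qquad\chi=1+\psi'-2\psi/\rho=-\rho^2B',\\
\sigma=S(\nu,\nu),\qquad\tau=T-\sigma,\qquad\omega=|S\nu|^2,\qquad Z=|PS|^2,\\
\G=\psi T'+(1-\psi/\rho)T-\chi\sigma.
\end{gather*}

\subsection{The computation at a null vector}
Suppose that $S\ge0$ and $Se=0$ for a unit vector $e$, and let $\zeta=\langle e,\nu\rangle$. Since $SPe=-\zeta S\nu$, the direction of $Pe$ contributes at least $\zeta^2\omega$ to $Z$. It contributes at most $\sqrt Z$ to $\tau$. Hence
\begin{equation}\label{Z}
Z\ge\zeta^2\omega+\frac{(\tau-\sqrt Z)_+^2}{n-1},\qquad Z\ge\frac{\tau^2}n,\qquad\omega\ge\sigma^2,
\end{equation}
where the fraction in the first inequality is omitted if $n=1$. Define
\[
\R=-(1+\chi\zeta^2)\frac Z\rho+\zeta^2\Big[(2-\psi'')\psi^2-2\chi\tau-2\psi\chi'\sigma+\Big(\frac{2\chi}\rho-\chi'\Big)\omega-\frac{2\G^2}T\Big].
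\]

\begin{prop}\label{null}
If $S\ge0$ near a point where $\rho>0$ and $Se=0$, then $\R\ge0$ at that point.
\end{prop}

\begin{proof}
At the point we have $We=\rho e-(\rho-\psi)\zeta\nu$ and $\nabla\rho=\psi\nu+S\nu$. Therefore
\begin{gather*}
|We|^2=\rho^2+(\psi^2-\rho^2)\zeta^2,\qquad\langle We,\nabla\rho\rangle=\zeta\big(\psi^2-(\rho-\psi)\sigma\big),\\
|\nabla\rho|^2=\psi^2+2\psi\sigma+\omega.
\end{gather*}
By \eqref{LW}, $L\rho=|PW|^2/\rho-n\rho=2\tau+Z/\rho$, and
\[
L(Bp\otimes p)(e,e)=2B(|We|^2-n\rho^2\zeta^2)+4B'\rho\zeta\langle We,\nabla\rho\rangle+\rho^2\zeta^2(B'L\rho+B''|\nabla\rho|^2).
\]
Combining these with \eqref{LW} and \eqref{cod}, we find
\begin{gather*}
(LS)(e,e)=\R+2\sigma+4\chi\zeta^2\sigma+2\zeta^2\G^2/T,\\
(\dv S)(e)=\zeta\G,\qquad(\nabla_eS)(\nu,e)-(\nabla_\nu S)(e,e)=(1+\chi\zeta^2)\sigma.
\end{gather*}
Extend $e$ to a vector field $E$ with $\nabla_XE=\beta X-\langle X,e\rangle\nu+\langle X,\nu\rangle e$ at the point. Then $S(E,E)$ has a local minimum there, so
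\[
0\le L\big(S(E,E)\big)=(LS)(e,e)+4\beta\zeta\G-4(1+\chi\zeta^2)\sigma+2\beta^2T+2\sigma.
\]
For $\beta=-\zeta\G/T$, the right side equals $\R$.
\end{proof}

We will check the following three conditions.
\begin{enumerate}
\item[(a)] At a point where $\rho>0$, $S\ge0$ and $Se=0$, the inequality $\R\ge0$ forces $PS=0$.
\item[(b)] $\R\le0$ for every symmetric matrix $S\ge0$ with trace $T$, null vector $e$, and $\sigma\ge T/2$.
\item[(c)] $\G>-T$ whenever $\sigma=0$ and $\psi\ge0$.
\end{enumerate}

\begin{lem}\label{cont}
Assume \textup{(a)--(c)}.
\begin{enumerate}
\item If $S\ge0$ on a connected open set and $S>0$ at one of its points, then $S>0$ on that set.
\item Suppose $u$ is radial about $o$, and either $W>0$ or $\psi\ge0$. Then $S>0$.
\item Let $\Omega$ be regular and $\Omega\subset B_R(o)$. Suppose $\psi$ depends continuously on $\lambda$, and the assumptions hold for every regular domain between $\Omega$ and $B_R(o)$. Then $S>0$ for the ground state of $\Omega$.
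\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $s_0$ be the least eigenvalue of $S$, and suppose $s_0(x_0)=0$ with null vector $e$.

Suppose first that $\rho(x_0)=0$, and extend $e$ to a smooth unit field. Near $x_0$ we have $W(e,e)\ge\rho/4$, and the left side vanishes to second order at $x_0$. However, $\rho$ grows linearly in some direction because $\tr W(x_0)=\lambda>0$. This is impossible.

So $\rho(x_0)>0$, and Proposition \ref{null} and (a) give $S=T\nu\otimes\nu$ at $x_0$. Let a smooth function $h$ touch $s_0$ from below at a point near $x_0$, and repeat the proof of Proposition \ref{null} for $S-hg$. The first of the three identities gains the term $-Lh$. Apart from this, they change only by $O(h+|\nabla h|)$. Rescaling $S-hg$ to have trace $T$ changes $\R$ by $O(h)$. So (b) gives $Lh\le O(h+|\nabla h|)$, with a constant that is uniform near $x_0$. By the strong maximum principle for viscosity supersolutions, $s_0$ vanishes near $x_0$. Its zero set is thus open and closed, and so it is empty.

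(2) We have $S(o)=\lambda g/N$. The tangential eigenvalues of $S$ equal $\rho(\coth r-1)>0$, and the radial one is $\sigma=v''-\psi$. At a first zero of $\sigma$ we have $\psi=v''\ge0$. Differentiating $\sigma=T-n\rho(\coth r-1)$ there gives $\partial_r\sigma=\G+T\coth r>0$, a contradiction.

(3) Deform $B_R(o)$ to $\Omega$ as in Section \ref{s2}. We have
\[
uS=-\nabla^2u-|\nabla u|g+(1+B)\,u^{-1}du\otimes du,\qquad B\ge0.
\]
On the tangent spaces of the boundary, $-\nabla^2u-|\nabla u|g$ equals $|\nabla u|(\mathrm{II}-g)>0$. Hence $S>0$ near the boundary, uniformly along the deformation. It follows that the condition $S>0$ is open in the parameter. It is closed by (1), and it holds for the ball by (2) and Theorem \ref{zz}.
\end{proof}

\subsection{Small domains}
The next estimate is the super log-concavity of Wei and Xiao \cite{WX}. We include a proof because we need a threshold that is independent of $N$.

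\begin{prop}\label{small}
There is an absolute constant $D_0>0$ such that $W\ge\rho g$ for every regular domain of diameter at most $D_0$.
\end{prop}

\begin{proof}
Take $\psi=\rho$, so that $\chi=0$. By \eqref{klow}, $k/n$ is as large as we like along the deformation. Then $T\ge\rho^2/4+k^2/2$, and so $T^2\ge ck\rho^3\ge16n\rho^3$. By \eqref{Z}, $Z\ge\zeta^2T^2/(4n)$. Therefore $\R\le-Z/\rho+2\zeta^2\rho^2\le-Z/(2\rho)$, which gives (a) and (b). For (c), $\G=\rho(2\delta-1)\ge-N^2/8>-T$. Now apply Lemma \ref{cont}.
\end{proof}

\subsection{Domains of moderate diameter}

\begin{prop}\label{mod}
Given $K_1$, there are $K_0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $\Omega\subset B_R(o)$ be regular, with $\alpha/\sinh R\ge K_0$ and $k\le K_1\alpha$. Then \eqref{conc} holds for some $K\in[\frac12,\frac35]$.
\end{prop}

\begin{proof}
Along the deformation we have $K_0\le k\le K_1\alpha$. We fix a small absolute constant $\epsilon>0$, and afterwards take $K_0$ and $N_0$ large.

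Choose a smooth function $\Lambda(\delta)$ on $[-\alpha,\infty)$, depending continuously on $k$, such that:
\begin{itemize}
\item $\Lambda(0)=0$ and $0\le\Lambda''\le\epsilon k/m$;
\item $\Lambda''=\epsilon k/m$ for $|\delta|\le\alpha/2$;
\item $\Lambda'=-\frac12-\epsilon$ for $\delta\ge\alpha$.
\end{itemize}
Put $\theta=-\Lambda'$ and $\Lambda_0=\Lambda+\theta\delta=-\int_0^\delta s\Lambda''(s)\,ds$. Then
\[
\tfrac12+\epsilon\le\theta\le\tfrac12+5\epsilon,\qquad0\le-\Lambda_0\le\tfrac{\epsilon k}2\log(1+\alpha^2/k^2)\le\tfrac{\epsilon\alpha}2.
\]
We take $\psi=a\Lambda$. By convexity, $\psi\ge-Ka\delta$ with $K=\theta(0)$, so $S\ge0$ implies \eqref{conc}.

Since $(1+a)|\delta|\le C(k^{-1}+\alpha^{-1})m$, we may assume that $|\psi|+|\delta\psi'|\le\epsilon m/4$. Also
\[
\chi=1-\theta-\Lambda_0/\alpha\in[\tfrac12-5\epsilon,\tfrac12-\tfrac\epsilon2],\qquad\chi'=a\Lambda'',\qquad\G=\psi T'+\theta aT+\chi\tau.
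\]
Using $\omega\ge\sigma^2$, we obtain
\begin{equation}\label{Rmod}
\R\le-(1+\chi\zeta^2)\frac Z\rho+\zeta^2\Big[\frac{2\chi\omega}\rho-a\Lambda''(\psi+\sigma)^2+2\B\Big],
\end{equation}
where $\B=(1+\theta/\alpha)\psi^2-\chi\tau-\G^2/T$. By \eqref{Z}, the terms in $Z$ and $\omega$ add up to at most $-\epsilon Z/\rho$.

Let $x=\delta^2/m$. If $\sigma\le\epsilon T$, then $2\G/T=1+a-2ax+O(\epsilon)(1+a)$. This proves (c), as $\psi\ge0$ only for $a\le1$. It also shows that
\begin{equation}\label{Bx}
4\B/T=a^2(5x-4x^2-1)+2a(2x-1)-3+O(\epsilon)(1+a^2)\qquad\text{if }\sigma\le\epsilon T.
\end{equation}
We distinguish four cases. They are exhaustive because $Z\ge\zeta^2\sigma^2$.

\emph{Case 1: $\sigma\le\epsilon T$ and $a\le\frac75$.} The maximum in $x$ of the main term in \eqref{Bx} is $\frac9{16}a^2+\frac a2-2<-\frac16$. So $\B<0$ and $\R\le-\epsilon Z/\rho$.

\emph{Case 2: $\sigma\ge\epsilon T$ and $|\delta|\le\alpha/2$.} Here $\B\le CT$, while $a\Lambda''(\psi+\sigma)^2\ge c\epsilon^3kT$. Again $\R\le-\epsilon Z/\rho$.

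\emph{Case 3: $|\delta|\ge\frac25\alpha$ and $Z\ge\epsilon^2\zeta^2T^2$.} Here $T\ge c\alpha^2(1+a^2)$. If $a\le2$, then $\B\le CT$. If $a\ge2$, we use $-\G^2/T\le2\theta a\G+\theta^2a^2T$ to get
\begin{align*}
\B&\le a^2\Big[\Lambda_0(\Lambda_0+2\theta\delta)+3\theta^2k^2-\frac\theta\alpha\Lambda(\Lambda_0+\theta\alpha)\Big]+2\theta a\chi\tau\\
&\le C\big((1+K_1^2)a^2\alpha^2+a^3\alpha+aT\big).
\end{align*}
In both situations $\rho\B\le C(1+K_1^2)T^2/\alpha$. Hence $\R\le-\epsilon Z/(2\rho)$ for large $N$.

\emph{Case 4: $a\ge\frac75$ and $Z<\epsilon^2\zeta^2T^2$.} Then $\zeta\ne0$ and $\sigma\le\epsilon T$. We show that $\R<0$ if $S$ comes from the ground state. Let $h=T/((n-1)\rho)$. Since $S\ge0$, the level set has $\kappa_1\ge1$ and $\kappa_2\le1+h$. Also $W(e,e)\le\rho(1-\zeta^2)-\frac12\rho(a-1)\zeta^2$. So \eqref{zz2} gives
\[
\zeta^{-2}\ge1+\tfrac12(a-1)(1+h^{-1}).
\]
Suppose that $\R\ge0$. Then \eqref{Z} and \eqref{Rmod} imply
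\[
2\B/T\ge(1-2\epsilon)^2h(\chi+\zeta^{-2})\ge\tfrac12(1-C\epsilon)\big[(a+2)h+a-1\big].
\]
We now use $h\ge(1-C\epsilon)(a-1)^2/(2ax)$, $1/x\ge2-x$ and $(a+2)(a-1)^2/a\ge a^2-3$. They give
\[
8\B/T\ge(a^2-3)(2-x)+2(a-1)-C\epsilon a^2.
\]
Comparing with \eqref{Bx}, we find
\[
-C\epsilon a^2\le-8a^2x^2+(11a^2+8a-3)x-4a^2-6a+2\le-\frac{(a-1)^2(7a^2+30a-9)}{32a^2}.
\]
For $a\ge\frac75$, the right side is at most $-ca^2$. This is a contradiction when $\epsilon$ is small.

The four cases prove (a). If $\sigma\ge T/2$, then Case 2 or Case 3 applies, which proves (b). Lemma \ref{cont} completes the proof.
\end{proof}

\subsection{The limit of infinite diameter}\label{lim}
Let $\Psi$ be the digamma function. Let $\mathcal T$ be the operator on $L^2(\mathbb S^n,g_0)$ which multiplies spherical harmonics of degree $j$ by $\Psi(j+\alpha)-\Psi(\alpha)$. For bounded $V$, let $\eta_0<\eta_1$ be the first two eigenvalues of $\mathcal T+V$. Park \cite[Theorem 1.3]{P} proved that
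\begin{equation}\label{park}
\lim_{D\to\infty}D^3\gamma_N(D)=16\pi^2\inf_{V\in\mathcal A}(\eta_1-\eta_0).
\end{equation}
The class $\mathcal A$ contains $0$. Each of its members satisfies $0\le V\le\log2$ and has the form $e^{V(\vartheta)}=\sup_\xi c_\xi(1-\langle\vartheta,\xi\rangle)$, with $\xi\in\mathbb S^n$ and $\frac12\le c_\xi\le1$.

For a function $V$ on the sphere, set
\[
A(V)=\nabla^2V+dV\otimes dV+\tfrac12(1-|dV|^2)g_0.
\]
In terms of $y=e^V$, this reads $yA(V)=\nabla^2y+\frac12(y-|dy|^2/y)g_0$. This expression is concave and homogeneous in $y$, and it vanishes for $y=1-\langle\cdot,\xi\rangle$. Replacing the supremum by a finite $\ell^j$ sum and adding a small constant, we see that every $V\in\mathcal A$ is a uniform limit of smooth functions with $A(V)>0$.

Fix such a smooth $V$. The operator $\mathcal T$ has compact resolvent and commutes with rotations. Taking difference quotients along rotations shows that the eigenfunctions of $\mathcal T+V$ are smooth, and that the ground state $\phi$ depends continuously on $V$ in $C^\infty$. Moreover $\phi>0$, because $\mathcal T=\int_0^1(I-P_s)\frac{s^{\alpha-1}}{1-s}\,ds$, where $P_s$ is the Poisson semigroup \cite{P}.

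In polar coordinates on $\HH^N$, define
\[
u(r,\vartheta)=c_N\int_{\mathbb S^n}(\cosh r-\sinh r\,\langle\vartheta,\xi\rangle)^{-\alpha}\phi(\xi)\,d\xi.
\]
Then $\Delta u=-\alpha^2u$ and $|\nabla u|<\alpha u$. So $k=0$ and $0\le a<1$. We choose $c_N$ so that $\tilde u=u\sinh^\alpha r$ is asymptotic to $r\phi$. The function $\tilde u$ solves
\[
\tilde u_{rr}=\sinh^{-2}r\,\big(\alpha(\alpha-1)-\Delta_{g_0}\big)\tilde u,
\]
and its angular derivatives grow at most linearly. In degree $j$, the regular solution is asymptotic to a multiple of $r-\gamma_E-\Psi(j+\alpha)$, where $\gamma_E$ is Euler's constant; see \cite{P}. Integrating the equation, we obtain, with all derivatives,
\begin{equation}\label{exp}
\tilde u=\phi\,\ell+O(e^{-r}),\qquad\ell=r+V-\eta_0-\gamma_E-\Psi(\alpha).
\end{equation}

\begin{prop}\label{inf}
This function $u$ satisfies \eqref{conc} on $\HH^N$ with $K=\frac12$, for every $N\ge3$.
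\end{prop}

\begin{proof}
Let $d=1-a$, $\beta=a/(a+nd)$ and $\upsilon=1-\beta$. We take $\psi=\beta m=\rho\upsilon d/2$. Since $\beta d\le a/n$, we have $B\le\frac1{2\rho}+\frac{n+1}{n^2}$. So $S\ge0$ implies \eqref{conc}.

\emph{Step 1: conditions \textup{(a)--(c)}.} From $\rho\beta'=\beta\upsilon/d$ we compute
\[
T=\upsilon m,\qquad\chi=\frac{1+\beta^2}2,\qquad\G=\chi\tau-\frac{\upsilon aT}2,\qquad M:=\chi'-\frac{2\chi-1}\rho=\frac{\beta^2}\rho\Big(\frac\upsilon d-1\Big)\ge0.
\]
Condition (c) follows. By \eqref{Z}, $\R\le\zeta^2Q(\tau)$, where
\[
Q(\tau)=(2-\psi'')\psi^2-2\chi\tau-2\psi\chi'(T-\tau)-M(T-\tau)^2-2\G^2/T.
\]
This is a concave function of $\tau$. We have
\begin{gather*}
\psi^2/T=\upsilon a^2/4,\qquad2\psi\chi'=\upsilon^2\beta^2,\qquad MT=\tfrac12\beta\upsilon^2(\upsilon-d),\\
\psi''\psi^2/T=\tfrac12\beta\upsilon(\beta^2-2d+\upsilon d+d^2).
\end{gather*}
Therefore
\[
Q(0)=\tfrac12\beta\upsilon T\big(a^2-(1-d)^2\big)=0,\qquad Q'(0)=\beta\upsilon^2a-(1+\beta^2)(\beta+\upsilon d)<0.
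\]
So $\R\le0$ in all cases. Equality forces either $\tau=0$ or $\zeta=Z=0$, and each of these gives $PS=0$. This proves (a) and (b).

\emph{Step 2: behavior at infinity.} Write $\phi=e^{-\alpha w}$ and $\kappa=dV-dw$. Up to exponentially small errors, \eqref{exp} gives $v=\alpha\log\sinh r+\alpha w-\log\ell$ and $\rho=v_r=\alpha-1/\ell$. Let $v_i$ and $v_{ij}$ denote covariant derivatives on $\mathbb S^n$. Up to exponentially small errors again,
\begin{gather*}
S_{rr}=T,\qquad S_{ir}=v_{ir}-\frac\psi\rho v_i,\\
S_{ij}=v_{ij}+\Big(\frac{v_r}2-\frac{|dv|_{g_0}^2}{2v_r}\Big)(g_0)_{ij}+Bv_iv_j.
\end{gather*}
Here $T=2\ell^{-3}+O(\ell^{-4})$ and $\psi/\rho=\alpha^{-1}\ell^{-2}+O(\ell^{-3})$. So $S_{ir}=\kappa_i\ell^{-2}+O(\ell^{-3})$, and
\[
S_{ij}=\alpha A(w)-\ell^{-1}\big[A(V)-\kappa\otimes\kappa+\tfrac12|\kappa|^2g_0\big]+O(\ell^{-2}).
\]
The Schur complement of $S_{rr}$ is therefore
\begin{equation}\label{schur}
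\alpha A(w)-\ell^{-1}\big[A(V)+\tfrac12(|\kappa|^2g_0-\kappa\otimes\kappa)\big]+O(\ell^{-2}).
\end{equation}
The expression in brackets is positive definite. Thus $S\ge0$ on $\HH^N$ forces $A(w)>0$. Conversely, $A(w)>0$ implies that $S>0$ outside a compact set.

\emph{Step 3: deformation.} Consider the path $e^{V_s}=1-s+se^V$, along which $A(V_s)>0$. At $s=0$, Lemma \ref{cont}(2) gives $S>0$. The error in \eqref{schur} is uniform in $s$, so the condition $S>0$ is open by Step 2. It is closed by Step 2 and Lemma \ref{cont}(1). Hence $S>0$ at $s=1$.
\end{proof}

\section{A Weighted Poincar\'e Inequality}\label{s4}

\begin{prop}\label{poin}
Let $u$ be either the ground state of a smooth domain $\Omega$ with $o\notin\partial\Omega$, or a smooth positive function on the closure of $\Omega=B_R(o)$. Suppose that \eqref{conc} holds, with $K\ge\frac12$ and $K(n+3)\le n-1$. Then for every $f$,
\[
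n\inf_{b\in\mathbb R}\int_\Omega e^{-2r}(f-b)^2\,d\mu\le\int_\Omega|\nabla f|^2\,d\mu.
\]
\end{prop}

\begin{proof}
Let $f$ be the first nonconstant Neumann eigenfunction of $-Lf=\Lambda e^{-2r}f$. We must show that $\Lambda\ge n$. Set
\[
q=\nabla f,\qquad H=\nabla^2f,\qquad t=\nabla r,\qquad s=\langle q,t\rangle,\qquad\chi=1-K.
\]
Let $\dv_*$ denote the divergence with respect to $e^{2r}\mu$. We have
\begin{align*}
\dv_*(Hq-(Lf)q)&=|H|^2+2W(q,q)-n|q|^2-(Lf)^2+2H(q,t)-2sLf,\\
\dv_*(|q|^2t)&=2H(q,t)+|q|^2\big(n\coth r+2-2\langle p,t\rangle\big),\\
\dv_*(s^2t)&=2sH(t,t)+s^2\big(n\coth r+2-2\langle p,t\rangle\big).
\end{align*}
Define
\[
Y=Hq-(Lf)q+|q|^2t+\chi s^2t,\qquad\mathcal H=H+t\otimes q+q\otimes t-sg+\chi s\,t\otimes t.
\]
We add the identities, using $\Delta f=Lf+2\langle p,q\rangle$ and $n\coth r-2\langle p,t\rangle\ge n-2\rho$. This gives
\begin{align*}
\dv_*Y+(Lf)^2\ge{}&|\mathcal H|^2+n(\coth r-1)|q|^2+\chi(n-2\rho-\chi)s^2\\
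&+2W(q,q)-2\langle p,t\rangle|q|^2+4s\langle p,q\rangle-(n-1)s^2.
\end{align*}
Since $2\chi\le1$, we have
\[
2(\rho-\langle p,t\rangle)|q|^2=\rho|\nu-t|^2|q|^2\ge2\chi\rho(\langle\nu,q\rangle-s)^2.
\]
Let $X=2\langle p,q\rangle-(n-1)s$. By \eqref{conc}, the second line of the previous inequality is then at least $\chi(2\rho-n+1)s^2-KX^2/(n-1)$. Hence
\[
\dv_*Y+(Lf)^2\ge n(\coth r-1)|q|^2+|\mathcal H|^2+\chi Ks^2-\frac{KX^2}{n-1}.
\]
Now $X=\tr\mathcal H-Lf-\chi s$ and $\chi\le K$. The Cauchy--Schwarz inequality therefore gives
\[
X^2\le(n+3)\big(|\mathcal H|^2+(Lf)^2+\chi Ks^2\big).
\]
Consequently
\[
\dv_*Y+2(Lf)^2\ge n(\coth r-1)|q|^2\ge2ne^{-2r}|q|^2.
\]
We integrate this against $e^{2r}\mu$. The point $o$ contributes nothing, since $Y$ is bounded. For a ground state, the boundary term vanishes because $u=0$ on $\partial\Omega$. For a ball, $s=0$ on the boundary, and $\langle Y,t\rangle=(1-\coth R)|q|^2\le0$ there. Thus
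\[
n\int|q|^2\,d\mu\le\int e^{2r}(Lf)^2\,d\mu=\Lambda\int|q|^2\,d\mu.\qedhere
\]
\end{proof}

\section{Horoconvex Domains and the Proof of Theorem \ref{main}}\label{s5}

\subsection{Small diameter}
Let $\Omega$ be regular with $D\le D_0$. We decrease $D_0$ so that $\sinh D_0\le\frac1{12}$, and take $o\in\Omega$. Let $f=u_2/u$, where $u_2$ is a second eigenfunction, and put $q=\nabla f$ and $H=\nabla^2f$. The field $q$ is smooth up to $\partial\Omega$ and tangent to it, and $Lq=(2W-n-\Gamma)q$. Integrals over $\Omega$ are taken with respect to $\mu$, and we normalize $\int|q|^2=1$.

Bochner's formula gives $\int\big(|H|^2+2W(q,q)\big)=\Gamma+n$. Integrating the $\mu$-divergence of $|q|^2p$ gives
\[
\int\rho^2|q|^2\le2\lambda+4\int|H|^2\le2\lambda+4(\Gamma+n).
\]

Next we apply Green's identity to the tensors $W$ and $q\otimes q$. Since $W(q,q)=\langle p,q\rangle^2-\nabla^2u(q,q)/u$, the boundary term is $I=\int_{\partial\Omega}\mathrm{II}(q,q)|\nabla u|^2$. Using \eqref{LW}, we obtain
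\begin{equation}\label{green}
I+2\int\big(|Wq|^2+\tr(HWH)+W(q,q)\big)=2\lambda+2\int\big(\langle p,q\rangle^2+\Gamma W(q,q)\big).
\end{equation}

To bound the left side from below, let $\varphi=\langle\nabla\cosh r,p\rangle$. Then $|\varphi|\le\rho\sinh D$ and $L\varphi=2\lambda\cosh r-(n-1)\varphi$. Also $L|q|^2=2|H|^2+4W(q,q)-2(n+\Gamma)|q|^2$. Green's identity for $\varphi$ and $|q|^2$ yields
\[
\frac{2\lambda}{\sinh D}\le\int_{\partial\Omega}|q|^2|\nabla u|^2+\int\rho\big(2|H|^2+4W(q,q)+(3n+2\Gamma)|q|^2\big).
\]
We have $\mathrm{II}\ge g$, and $W\ge\rho g$ by Proposition \ref{small}. So the right side is at most twice the left side of \eqref{green}, plus $(3n+2\Gamma)\int W(q,q)$. Altogether,
\[
\frac{2\lambda}{\sinh D}\le12\lambda+16(\Gamma+n)+3(\Gamma+n)^2.
\]
As $\lambda\ge\alpha^2/\sinh^2D$, this gives $\Gamma+n\ge cND^{-3/2}$. After decreasing $D_0$ once more, we conclude that $\Gamma\ge cND^{-3/2}$. This is at least $cD^{-2}$ when $nD^2\ge1$. When $nD^2\le1$, \eqref{bq} gives $\Gamma\ge cD^{-2}$. This proves the lower bound in (i) for $D\le D_0$.

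\subsection{Moderate diameter}
Let $\Omega$ be regular, and suppose $D_0\le D\le\max\{1,2\log N-C\}$. Then $k\le K_1\alpha$ for an absolute constant $K_1$. Choose a ball $B_R(o)\supset\Omega$ with $o\notin\partial\Omega$ and $R$ arbitrarily close to $D/2+\log2$. If $N$ and $C$ are large, then $\alpha/\sinh R\ge K_0$. So Propositions \ref{mod} and \ref{poin} apply, and they give
\[
\Gamma(\Omega)\ge ne^{-2R}.
\]
This proves the lower bound in (ii), where $N$ is automatically large. It also proves the lower bound in (i) for $D\ge D_0$ and large $N$. For the remaining dimensions, (i) follows from \eqref{bq}.

\subsection{Large diameter}
Let $n\ge5$, and let $V$, $\phi$ and $u$ be as in Section \ref{lim}. Let $\phi_1$ be an eigenfunction for $\eta_1$, let $u_1$ be its extension to $\HH^N$, and put $\eta=\eta_1-\eta_0$. Normalize $\phi$ and $\phi_1$ in $L^2$.

The function $F=u_1/u$ is bounded and satisfies $LF=0$. By \eqref{exp} and its analogue for $u_1$, we have $F=(\phi_1/\phi)(1-\eta/\ell)+O(e^{-r})$. Hence, as $R\to\infty$,
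\[
E_R:=\int_{B_R}|\nabla F|^2\,d\mu=\int_{\partial B_R}u^2F\,\partial_rF\longrightarrow\eta.
\]
By Propositions \ref{inf} and \ref{poin}, there are bounded constants $b_R$ such that $n\int_{B_R}e^{-2r}(F-b_R)^2\,d\mu\le E_R$. Let $y=(F-b_R)u$ and $A_0=8n^2+2n$. Then
\[
(8n+3)E_R\ge\int_{B_R}\big(|\nabla y|^2+(A_0e^{-2r}-\alpha^2)y^2\big)\,d\mathrm{vol}-\int_{\partial B_R}y^2\,\partial_r\log u.
\]

Let $\mathsf K_0$ be the modified Bessel function, and set $z=\mathsf K_0(3ne^{-r})\sinh^{-\alpha}r$. Then
\[
(\Delta+\alpha^2)z=\Big(9n^2e^{-2r}-\frac{\alpha(\alpha-1)}{\sinh^2r}\Big)z\le A_0e^{-2r}z.
\]
Expanding $\int|\nabla y-y\nabla\log z|^2\ge0$, we see that the integral over $B_R$ is at least $\int_{\partial B_R}y^2\,\partial_r\log z$. There is no contribution from $o$, since $n\ge2$.

Now $\mathsf K_0(3ne^{-r})=r-\log(3\alpha)-\gamma_E+O(e^{-r})$, with derivatives. Together with \eqref{exp}, this gives
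\[
R^2\,\partial_r\log(z/u)\longrightarrow V-\eta_0+\log(3\alpha)-\Psi(\alpha)\ge\log3-\osc V,
\]
where we used $\eta_0\le\max V$ and $\Psi(\alpha)<\log\alpha$. Moreover, the density of $R^{-2}y^2$ on $\partial B_R$, relative to $g_0$, is $(\phi_1-b_R\phi)^2+o(1)$. Its integral is at least $1-o(1)$. Therefore $(8n+3)\eta\ge\log3-\osc V$.

By approximation, $\eta_1-\eta_0\ge\log(3/2)/(8N)$ for all $V\in\mathcal A$. Since $16\pi^2\log(3/2)>64$, the lower bound in (iii) follows from \eqref{park}. The upper bound is the value at $V=0$, where $\eta_1-\eta_0=1/\alpha$. Together with Appendix \ref{app}, this proves Theorem \ref{main}. \qed

\subsection{The remaining range}
Proposition \ref{poin} places no restriction on the diameter. The restriction in (ii) comes from Proposition \ref{mod}, which requires $k$ to be large, while Proposition \ref{inf} treats $k=0$. We have not proved \eqref{conc} for the values of $k$ in between.

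\begin{quest}\label{quest}
Is there an absolute constant $c>0$ such that $\gamma_N(D)\ge c\,\Gamma(B_{D/2})$ for all $N\ge2$ and $D\ge1$?
\end{quest}

\appendix

\section{Horoconvex Domains with Small Gap}\label{app}

\subsection{Balls}
Let $1\le D\le2\log N-C$, and let $u$ be the normalized ground state of $B_R$, where $R=D/2$. The function $u\sinh^\alpha r$ is the ground state of $-\partial_r^2+\alpha(\alpha-1)/\sinh^2r$, with eigenvalue $k^2$. A test function supported in $(R-\frac14,R)$ gives $k^2\le C(1+\alpha^2e^{-D})\le C\alpha^2e^{-D}$. Testing $\lambda_2$ with the product of $u$ and a first spherical harmonic, we obtain
\[
\Gamma(B_R)\le n\int\frac{d\mu}{\sinh^2r}\le\frac{nk^2}{\alpha(\alpha-1)}\le CNe^{-D}.
\]
This is the upper bound in (ii).

\subsection{Truncated spindles}
Let $D\le1$ and $w=D/4$. Take Fermi coordinates along a geodesic through $o$, with $t$ the arclength and $\varrho$ the distance to the geodesic. Define
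\[
\Omega=B_{D/2}(o)\cap\{\cosh\varrho\cosh t+\sinh\varrho<e^w\}.
\]
The second set is an intersection of horoballs centered on the ideal boundary of $\{t=0\}$. So $\Omega$ is horoconvex. It has diameter $D$, because $\cosh(D/2)<e^w$. For $l\le D/8$ we have
\[
\{|t|<l,\ \varrho<w-l^2\}\subset\Omega\subset\{\varrho<w\}.
\]

Let $E(w)$ be the least Rayleigh quotient among functions of $\varrho\in(0,w)$ which vanish at $w$, with weight $\cosh\varrho\sinh^{N-2}\varrho$. The inclusions give $\lambda_1\ge E(w)$ and $\lambda_2\le E(w-l^2)+\pi^2/l^2$.

Conjugate by the square root of $\cosh\varrho\,(\sinh\varrho/\varrho)^{N-2}$. This identifies $E(w)$ with the first Dirichlet eigenvalue of a Schr\"odinger operator on the ball of radius $w$ in $\mathbb R^{N-1}$. Its potential is radial, and both the potential and its derivative are bounded by $CN^2$. Hence $E(w)\le CN^2/w^2$, and a dilation gives $E(w-l^2)-E(w)\le CN^2l^2/w^3$. Therefore
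\[
\Gamma(\Omega)\le\frac{CN^2l^2}{D^3}+\frac{\pi^2}{l^2}.
\]
The choice $l=\frac18\min\{D,\,D^{3/4}N^{-1/2}\}$ gives the upper bound in (i).

\end{document}
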